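\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\Ne}{\mathfrak{N}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\inte}{int}
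\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[A loop soup proof of tightness of the chemical distance metric]{A loop soup proof of tightness of the chemical distance metric for simple conformal loop ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\kappa\in(8/3,4)$, and measure a path in a $\CLE_\kappa$ carpet by the area of its $\epsilon$-neighborhood. Miller proved that the resulting distances, divided by a median, are tight, and that each subsequential limit is a geodesic metric which is H\"older continuous for the Euclidean metric. We give a short proof of this theorem based on the Brownian loop soup. It uses no Liouville quantum gravity, imaginary geometry or conformal percolation interfaces. The upper bound comes from Rosenthal's inequality, applied to a subadditive rerouting cost. The lower bound comes from a count of pivotal balls and from the symmetry which exchanges the two boundary components of an annulus.
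\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensembles $\CLE_\kappa$ \cite{She09,SW12} were introduced to describe scaling limits of the interfaces in critical planar lattice models. For $\kappa\in(8/3,4]$, a $\CLE_\kappa$ in a simply connected domain $D$ is a countable family $\Gamma$ of disjoint, non-nested simple loops. Its \emph{carpet} $\Upsilon$ is what remains of $\ol D$ when the open regions surrounded by the loops are removed. The lattice counterpart of $\Upsilon$ is a cluster, and the graph distance in a cluster is called the chemical distance.

Miller \cite{Mil21} approximated the continuum chemical distance as follows. Write $\Ne_\epsilon(K)$ for the area of the $\epsilon$-neighborhood of a set $K$, and for $z,w\in\Upsilon$ put
\[
\Fd_\epsilon(z,w;\Gamma)=\inf\{\Ne_\epsilon(\omega):\omega\text{ is a path in $\Upsilon$ from $z$ to $w$}\}.
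\]
He showed that these functions have non-degenerate subsequential limits. The aim of this article is to give a simpler proof of his theorem.

\subsection{Main result}

We use the topology of \cite{Mil21}. Let $\mathbf K_4$ consist of the pairs $(f,K)$ with $K\subseteq\R^4$ compact and $f\colon K\to\R$. With $d_{\mathrm H}$ the Hausdorff distance, put
\[
\mathbf d_4((f,K),(g,K'))=d_{\mathrm H}(K,K')+\sup\{|f(x)-g(y)|:x\in K,\ y\in K',\ |x-y|\le d_{\mathrm H}(K,K')\}.
\]
By the Arzel\`a--Ascoli argument, a family is relatively compact if its sets and functions are uniformly bounded and its functions have a common modulus of continuity.

\begin{theorem}[Miller]\label{thm:main}
Fix $\kappa\in(8/3,4)$. Let $D$ be the region surrounded by the loop around $0$ of a $\CLE_\kappa$ in the unit disk $\D$. Given $D$, let $\Gamma$ be a $\CLE_\kappa$ in $D$, with carpet $\Upsilon$. Let $\Fm_\epsilon$ be the median of $\sup_{z,w\in\partial D}\Fd_\epsilon(z,w;\Gamma)$. Then the laws of $(\Fm_\epsilon^{-1}\Fd_\epsilon(\cdot,\cdot;\Gamma),\Upsilon^2)$, $\epsilon\in(0,1]$, are tight in $(\mathbf K_4,\mathbf d_4)$. Every subsequential limit as $\epsilon\to0$ is a.s.\ a geodesic metric on $\Upsilon$, and is H\"older continuous with respect to the Euclidean metric.
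\end{theorem}

\begin{remark}
We use $\kappa<4$ only for the H\"older continuity (Appendix~\ref{app:pinch}). For $\kappa=4$ the same proof gives tightness, and shows that the limits are geodesic metrics inducing the Euclidean topology.
\end{remark}

\subsection{Outline and proof strategy}

We realize the $\CLE_\kappa$ by a Brownian loop soup. An elementary covering argument shows that a copy of the picture at scale $r$ costs at most $O(r)$ times as much as the original. We play this factor against two other powers of $r$.

In Section~\ref{sec:upper} we define the cost $X_\epsilon(B)$ of rerouting an arbitrary path through a ball $B$. It is subadditive over covers of $B$. Hence it is bounded by $O(r^{-2})$ terms of relative size $O(r)$, which are essentially independent given their boundary conditions. For $p>2$ we have $r\cdot r^{-2/p}\to0$, so Rosenthal's inequality bounds the $L^p$ norm of $X_\epsilon$ by its mean $\Fa_\epsilon$ (both taken under the worst boundary condition). This is the upper bound.

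In Section~\ref{sec:lower} we show that macroscopic paths of cost $o(\Fa_\epsilon)$ are unlikely. Suppose they are not. In an annulus, add one Brownian loop $e$ around the hole, and consider the outermost cheap circuit inside $e$. A second moment bound shows that only $r^{-1+\alpha}$ balls of radius $r$ are pivotal for the existence of such a circuit. Away from these balls there is a second cheap circuit strictly inside the first, and each pivotal ball costs only about $r$. Next we reflect the annulus. This shows that the outermost cheap circuit has the same law as the inner boundary of the cluster of $e$, up to a positive weight. So cheap circuits exist inside cluster boundaries too, and thus in every annulus with probability close to $1$. This forces $\Fa_\epsilon=o(\Fa_\epsilon)$.

Both bounds concern the interior of a domain. In Section~\ref{sec:end} we reach $\partial D$ by an inversion which turns it into an interior loop, and finish the proof.

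\subsection{Relationship with other work}

The proof in \cite{Mil21} explores the carpet with conformal percolation interfaces drawn on a Liouville quantum gravity surface. It runs an adaptive percolation argument on the explored pieces, first for boundary points and then for interior points, and it builds ``shields'' to obtain positive definiteness. Miller and Tian \cite{MT25} take the theorem as an input and prove uniqueness of the limit. The analogous tightness theorems for non-simple $\CLE$ and for Liouville first passage percolation are in \cite{AMY25} and \cite{DDDF20}. We use no result of these four papers.

We do borrow three ideas from \cite{Mil21}, and prove them here: the covering bound of Lemma~\ref{lem:cover}(ii), the role of pinch points in H\"older continuity, and the midpoint argument for geodesics. That paper also has tail bounds for H\"older norms. They are not part of Theorem~\ref{thm:main}, and we do not reprove them.

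Our count of pivotal balls is the classical square root bound of \cite{AKN87,CCFS86}, in the refined form of \cite{OS07}. Exchanging the order of two conformally invariant crossings is the idea behind the cascade relations of Lawler and Werner \cite{LW00}. Cai and Gao \cite{CG25} identify the law of a random set by attaching loop soup clusters to the sets it avoids, as we do in Lemma~\ref{lem:exchange}.

\subsection{Notation}

For a ball $B=B(z,r)$ we write $kB=B(z,kr)$. A continuum is a compact connected set. For compact $K$, $\fil(K)$ is the complement of the unbounded component of $\CC\setminus K$. We identify a path with its range. Constants $c,C$ may depend on $\kappa$ and on fixed sets, but never on $\epsilon\in(0,1]$.

\section{Preliminaries}

\subsection{Loop soups and conformal loop ensembles}

Let $\mu$ be the Brownian loop measure \cite{LW04} multiplied by $(3\kappa-8)(6-\kappa)/(4\kappa)$. The \emph{soup} $\Xi$ in a bounded open set $U$ is the Poisson process of loops in $U$ with intensity $\mu$. Its \emph{clusters} are the unions of the classes of loops linked by finite chains of intersecting loops. A set is \emph{free} if it meets no loop of the soup. We use the following known facts.

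\begin{enumerate}[(S1)]
\item The soup is conformally invariant, and the loops of diameter at least $\tau>0$ in a bounded set have finite mass \cite{LW04}. As for any Poisson process \cite{LP18}, decreasing events are positively correlated (Harris), and $\E\sum_{\ell\in\Xi}F(\Xi,\ell)=\int\E F(\Xi+\ell,\ell)\,\mu(d\ell)$ (Mecke).

\item If $U$ is simply connected, the outer boundaries of the outermost clusters form a $\CLE_\kappa$ in $U$ \cite{SW12}. We call the closed regions which they bound its \emph{disks}. For $U=\D$, the disks are disjoint subsets of $\D$ with dense union, and their diameters tend to $0$.

\item For a closed set $A$, let $\wt A$ be the closure of the union of $A$ and the clusters which meet $A$. Given these clusters, the other loops form a soup in $U\setminus\wt A$. This is the strong Markov property of the Poisson process; see \cite[Section~9]{SW12}. We will also use that a Brownian loop which hits the closure of an independent non-trivial connected set a.s.\ hits the set, because it closes small loops around the hitting point.

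\item The nested $\CLE_\kappa$ in the whole plane is M\"obius invariant \cite[Theorem~1]{KW16}. For all $j$ and $R$, given the $j$th outermost of its loops which surround $0$ and lie in $B(0,R)$, the loops inside it form a nested $\CLE_\kappa$ \cite[Section~3]{KW16}.
\end{enumerate}

An \emph{annular domain} is a bounded doubly connected domain $U$ whose hole $H$ is not a point. It has a conformal automorphism which exchanges its two boundary components. The soup in $U$ is part of a soup in $U\cup H$. So by (S2), the clusters which meet a compact subset of $U\cup H$ stay away from the outer boundary. By symmetry, those which meet a compact subset of $U$ stay in a compact subset of $U$.

In the next two lemmas, $\Upsilon$ is the carpet of the soup in a ball. We let $\Upsilon^\circ$ be the set of its points which lie neither on a $\CLE_\kappa$ loop nor on the boundary circle. This set is free.

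\begin{lemma}\label{lem:stay}
A.s., a free connected set lies either in $\Upsilon$ or in the interior of one disk.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.1]{BCL16}, each cluster has finite subclusters whose exteriors converge to its exterior in the Hausdorff sense. So a point in the interior of a disk lies in the filling of a finite subcluster. A free connected set containing the point cannot reach the boundary of that filling.
\end{proof}

\begin{lemma}\label{lem:approx}
A.s., for each $\rho>0$ there is $t>0$ such that any two points of $\Upsilon$ at distance less than $t$ are joined by a path of diameter less than $\rho$ which lies in $\Upsilon^\circ$ apart from its endpoints. Consequently, any two points of a continuum $G\subseteq\Upsilon$ are joined, within any neighborhood of $G$, by a path which lies in $\Upsilon^\circ$ apart from its endpoints.
\end{lemma}

\begin{proof}
By (S2) and Whyburn's theorem \cite{Why58}, there is a homeomorphism from $\Upsilon$ onto the standard Sierpi\'nski carpet, and it preserves the boundary curves. There the first claim is elementary: use horizontal and vertical segments at coordinates whose ternary expansions end in $0202\ldots$. For the second claim, apply the first along a fine chain of points of $\Upsilon^\circ$ close to $G$.
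\end{proof}

\subsection{Areas of neighborhoods}

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item Replacing $K$ by its $\epsilon$-neighborhood, or by its image under an $L$-Lipschitz map, multiplies $\Ne_\epsilon(K)$ by at most $C$, respectively $C(L)$.
\item If $K$ is a continuum, then $\Ne_\epsilon(K)\ge c\epsilon\diam K$. If moreover $\lambda\ge1$ and $\diam K\ge\lambda\epsilon$, then $\Ne_{\lambda\epsilon}(K)\le C\lambda\Ne_\epsilon(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\Ne_\epsilon(K)/\epsilon^2$ is comparable to the number of $\epsilon$-balls needed to cover $K$.

For (ii), let $x\in K$ and $t<\diam K/2$. Then $K$ meets $\partial B(x,t)$, so its $\epsilon$-neighborhood covers length at least $t\wedge\epsilon$ of this circle. Integrating in $t$ gives the first bound. Now let $x_1,\dots,x_k$ be a maximal $\lambda\epsilon$-separated subset of $K$. Then $\Ne_{\lambda\epsilon}(K)\le4\pi k\lambda^2\epsilon^2$, while integrating in the disjoint balls $B(x_i,\lambda\epsilon/2)$ gives $\Ne_\epsilon(K)\ge ck\lambda\epsilon^2$.
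\end{proof}

\section{Upper bound in the interior}\label{sec:upper}

In this section we define the normalization $\Fa_\epsilon$ and bound distances by it.

\subsection{Setup and main statements}

Let $B$ be a ball. A \emph{passage} from $x\in\partial(3B)$ to $y\in\partial(4B)$ is a Brownian motion started at $x$, stopped on leaving $4B$, and conditioned to leave at $y$. A \emph{boundary condition} $\xi$ is a finite list of such pairs $(x,y)$. Under $\p_\xi$, the \emph{configuration} in $B$ consists of a soup in $4B$ and one independent passage for each pair.

A soup in a domain containing $\ol{4B}$ induces a configuration in $B$. We keep the loops contained in $4B$, and from the other loops we keep the pieces which run from an entrance into $\ol{3B}$ to the next exit from $4B$. A configuration in a ball $B'$ with $4B\subseteq2B'$ induces one in the same way. We call the soup, or the configuration in $B'$, the \emph{ambient} configuration.

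A point of $\ol{2B}$ is \emph{vacant} if it belongs to the carpet of the soup in $4B$ and lies on no loop or passage. A \emph{route} for $B$ is a path in $\CC$ whose points in $\ol{2B}$ are all vacant. The rerouting cost is
\[
X_\epsilon(B)=\sup_\omega\inf_T\Ne_\epsilon(T).
\]
Here $\omega$ ranges over routes. The set $T$ ranges over continua with $\partial B\subseteq T\subseteq\ol{2B}$ such that $(\omega\setminus B)\cup T$ contains a route with the same endpoints as $\omega$. We do not require $T$ to be vacant.\footnote{To avoid questions of measurability, read $X_\epsilon(B)$ as its least measurable majorant, viewed as a function of the soup in $4B$ and the traces of the passages in $\ol{2B}$. By Lemma~\ref{lem:markov}(ii) it can be chosen to depend on $\xi$ only through the number of pairs. All upper bounds below pass to the majorant.} Put
\[
M_p(\epsilon)=\sup_\xi\E_\xi[X_\epsilon(\D)^p]^{1/p},\qquad\Fa_\epsilon=M_1(\epsilon).
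\]
Since $T=\ol\D$ is always allowed,
\begin{equation}\label{eq:trivial}
c\epsilon\le\Ne_\epsilon(\partial\D)\le\Fa_\epsilon\le M_p(\epsilon)\le4\pi.
\end{equation}

\begin{proposition}\label{prop:moments}
For each $p>2$ there is $C_p$ such that $M_p(\epsilon)\le C_p\Fa_\epsilon$ for all $\epsilon\in(0,1]$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $\Upsilon$ be the carpet of a $\CLE_\kappa$ in $\D$, and let $K\subseteq\D$ be compact. There are $t>0$ and random variables $L_\epsilon$ with $\sup_\epsilon\E L_\epsilon<\infty$ such that the following holds for all $\rho\le t$. If a path in $\Upsilon$ meets $K$ and has diameter at most $\rho$, then its endpoints are joined by a path $\omega$ in $\Upsilon$ with $\diam\omega\le32\rho$ and $\Ne_\epsilon(\omega)\le L_\epsilon\Fa_\epsilon(\rho\vee\epsilon)^{1/2}$.
\end{proposition}

\subsection{Markov property and rerouting}

\begin{lemma}\label{lem:markov}
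\begin{enumerate}[(i)]
\item Suppose that an ambient configuration induces configurations in balls $B_i$ for which the $\ol{4B_i}$ are disjoint. Given their boundary conditions $\xi_i$, these are independent with laws $\p_{\xi_i}$.
\item If $\xi$ and $\xi'$ both have $m$ pairs, then the two laws of the traces of the passages in $\ol{2B}$ have densities at most $C^m$ with respect to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the usual spatial Markov property; compare \cite{Wer16}. The loops contained in the sets $4B_i$ form independent soups, independent of the rest. For an ambient passage, the claim is the strong Markov property. On the remaining loops, $\mu$ is a multiple of $\int t(\ell)^{-1}\mu_{x,x}(d\ell)\,dx$. Here $x$ ranges over the complement of $\bigcup4B_i$, $t(\ell)$ is the time spent there, and $\mu_{x,x}$ is the Green measure on Brownian paths from $x$ to $x$. The weight does not depend on the pieces which we keep, so the strong Markov property applies to these loops too.

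For (ii), decompose a passage at its first and last visits to $\ol{2B}$ and use Harnack's inequality.
\end{proof}

\begin{lemma}\label{lem:reroute}
Suppose that an ambient configuration induces configurations in $B_1,\dots,B_k$. Let $\omega$ be a route for $B'$ or, if the ambient configuration is a soup in a ball, a free path in its carpet. Then there is a path of the same kind, with the same endpoints, contained in
\[
\Big(\omega\setminus\bigcup B_i\Big)\cup\bigcup T_i,
\]
where the $T_i$ are continua with $\partial B_i\subseteq T_i\subseteq\ol{2B_i}$ and $\Ne_\epsilon(T_i)\le2X_\epsilon(B_i)$.
\end{lemma}

\begin{proof}
Removing loops enlarges the carpet, so $\omega$ is a route for $B_1$. Choose $T_1$ and a route $\omega_1\subseteq(\omega\setminus B_1)\cup T_1$ for $B_1$ as in the definition of $X_\epsilon(B_1)$. Each point of $\omega_1\setminus\omega$ is joined to $\omega$ by a piece of $\omega_1$ in $\ol{2B_1}$. This piece avoids all loops and passages, so it stays in the ambient carpet by Lemma~\ref{lem:stay}. Hence $\omega_1$ is of the same kind as $\omega$. Repeat with $B_2,\dots,B_k$.
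\end{proof}

\subsection{Proofs of the main statements}

Let $B$ have radius $r\in[\epsilon,1]$. By scaling, $X_\epsilon(B)$ has the law of $r^2X_{\epsilon/r}(\D)$ under the rescaled boundary condition. By Lemma~\ref{lem:cover}(ii), $X_{\epsilon/r}(\D)\le Cr^{-1}X_\epsilon(\D)$. Therefore
\begin{equation}\label{eq:scaling}
\E_\xi[X_\epsilon(B)^p]^{1/p}\le CrM_p(\epsilon)\quad\text{for all $\xi$ and all $p\ge1$}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let $\epsilon\le r\le1/5$, and let $B_i$ be the balls of radius $r$ with centers in $r\Z^2\cap B(0,1+r)$. They cover $\ol\D$, and $\partial\D\cup\bigcup\partial B_i$ is connected. Lemma~\ref{lem:reroute}, with $T=\partial\D\cup\bigcup T_i$, gives
\[
X_\epsilon(\D)\le\Fa_\epsilon+2\sum_iX_\epsilon(B_i).
\]
Split the balls into $81$ classes, in each of which the sets $\ol{4B_i}$ are disjoint. Rosenthal's inequality \cite{Ros70} states that independent $Y_i\ge0$ satisfy
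\[
\Big\|\sum Y_i\Big\|_p\le C_p\Big(\sum\E Y_i+\big(\sum\E Y_i^p\big)^{1/p}\Big).
\]
We apply it to each class, conditionally on the boundary conditions, using Lemma~\ref{lem:markov}(i) and \eqref{eq:scaling}. There are $O(r^{-2})$ balls, so
\[
M_p(\epsilon)\le C_p'\big(r^{-1}\Fa_\epsilon+r^{1-2/p}M_p(\epsilon)\big).
\]
Fix $r$ with $C_p'r^{1-2/p}\le1/2$. As $M_p(\epsilon)<\infty$, the claim follows for $\epsilon\le r$. For $\epsilon>r$ it follows from \eqref{eq:trivial}.
\end{proof}

Given a bounded set $K$, let $X^*_\epsilon(r)$ be the maximum of $X_\epsilon(B(z,r))$ over the $z\in\frac r4\Z^2$ for which $B(z,r)$ meets $K$. A set of diameter at most $r/2$ which meets $K$ lies in one of these balls. Suppose that the ambient configuration induces configurations in all of them. Bounding the $p$th power of the maximum by the sum of the $p$th powers, with $p$ large, we get
\begin{equation}\label{eq:max}
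\E X^*_\epsilon(r)\le C_b\,r^{1-b}\Fa_\epsilon\quad\text{for all $b>0$ and $r\in[\epsilon,1]$},
\end{equation}
uniformly in the ambient boundary condition.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $\rho\le\epsilon$, the given path has $\Ne_\epsilon\le4\pi\epsilon^2\le C\epsilon\Fa_\epsilon$. Suppose $\rho>\epsilon$. By Lemma~\ref{lem:approx}, we can replace the path by one of diameter at most $2\rho$ which is free apart from its endpoints. Take a dyadic $r\in[4\rho,8\rho)$, so that the new path lies in one of the balls defining $X_\epsilon^*(r)$ (for a neighborhood of $K$). Keep two end pieces of diameter at most $\epsilon$, and reroute the rest by Lemma~\ref{lem:reroute}. The result has diameter at most $4r$ and $\Ne_\epsilon\le2X_\epsilon^*(r)+8\pi\epsilon^2$. So we may take
\[
L_\epsilon=C+C\Fa_\epsilon^{-1}\sum_r r^{-1/2}X^*_\epsilon(r),
\]
summed over dyadic $r\in[\epsilon,8t]$. Its mean is bounded by \eqref{eq:max}.
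\end{proof}

\section{Lower bound in the interior}\label{sec:lower}

\subsection{Setup and main statements}

The goal of this section is the following bound, which will give positive definiteness.

\begin{proposition}\label{prop:lower}
Let $\Upsilon$ be the carpet of a $\CLE_\kappa$ in $\D$, let $K\subseteq\D$ be compact, and let $d>0$. Then
\[
\lim_{\delta\to0}\ \sup_{\epsilon\in(0,1]}\p\big[\text{some path $\omega\subseteq\Upsilon\cap K$ has $\diam\omega\ge d$ and $\Ne_\epsilon(\omega)\le\delta\Fa_\epsilon$}\big]=0.
\]
\end{proposition}

For the rest of the section we assume that this fails. Then the probability stays bounded below along sequences $\delta_n\to0$ and $\epsilon_n$. Lemma~\ref{lem:cover}(ii) and \eqref{eq:trivial} show that
\begin{equation}\label{eq:small}
\epsilon_n/\Fa_{\epsilon_n}\to0\quad\text{and}\quad\epsilon_n\to0.
\end{equation}
We call a set \emph{$\delta$-cheap} if its $\Ne_{\epsilon_n}$ is at most $\delta\Fa_{\epsilon_n}$, and we leave $n$ out of the notation for events. For the soup in an annular domain $U$ with hole $H$, a \emph{fence} is a free set of the form $\partial O$, where $O$ is open and $H\subseteq O\subseteq\ol O\subseteq U\cup H$. We regard $O$ as part of the data of the fence.

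We also fix $\alpha\in(0,1)$ such that, for small $r$,
\begin{equation}\label{eq:alpha}
\p[\text{no loop $\ell$ of the soup in $B(0,\sqrt r)$ has $\fil(\ell)\supseteq B(0,5r)$}]\le r^{4\alpha}.
\end{equation}
This is possible because the dyadic annuli around $0$ contain surrounding loops independently, with a fixed positive probability.

\begin{proposition}\label{prop:fence}
After passing to a subsequence, the following holds for every annular domain $U$. Let $F(r,\delta)$ be the event that there is a fence which becomes $\delta$-cheap when at most $r^{-1+\alpha}$ balls of radius $2r$ are removed from it. Then
\[
\lim_{r\to0}\ \sup_{\delta>0}\ \limsup_{n\to\infty}\p[F(r,\delta)^c]=0.
\]
\end{proposition}

The argument has four steps.
\begin{enumerate}[Step 1.]
\item Cheap fences exist with positive probability (Section~\ref{sub:rsw}).
\item The outermost cheap fence inside an extra loop $e$ is distributed like the inner boundary of the cluster of $e$, up to a weight (Section~\ref{sub:exchange}).
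\item Few balls are pivotal, and this gives Proposition~\ref{prop:fence} (Section~\ref{sub:pivotal}).
\item Proposition~\ref{prop:fence} contradicts the definition of $\Fa_\epsilon$ (Section~\ref{sub:contradiction}).
\end{enumerate}

\subsection{Cheap fences exist with positive probability}\label{sub:rsw}

\begin{lemma}\label{lem:rsw}
After passing to a subsequence, every annular domain $U$ has a compact subset $K$ such that
\[
\inf_{\delta>0}\liminf_{n\to\infty}\p[\text{there is a $\delta$-cheap fence in $K$}]>0.
\]
\end{lemma}

\begin{proof}
Consider a family of paths in a compact set $K$, and the soup in a bounded open set containing $K$. Call the family \emph{feasible} if the probability that it contains a free $\delta$-cheap path has $\inf_\delta\liminf_n$ positive. This does not depend on the open set, because the loops which meet $K$ and leave a neighborhood of $K$ have finite mass. By (S1) and Lemma~\ref{lem:cover}(i), feasibility is preserved by conformal maps defined near $K$.

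By our assumption and Lemma~\ref{lem:approx}, the paths of diameter at least $d/2$ in some compact subset of $\D$ are feasible. By a union bound and rotation invariance, along a subsequence, so are those which cross a fixed vertical strip from left to right while staying in it. Pass to a further subsequence along which the sub-probability law of the starting point of a cheapest such crossing, on the event that it is $C\delta_n$-cheap, converges. (Any measurable choice of crossing would do.) Let $u$ be in the support of the limit. Then for some $t_1>0$ and every $t<t_1$, the crossings of the half-annulus $\{t\le|z-u|\le t_1,\ \mathrm{Re}\,z\ge\mathrm{Re}\,u\}$ are feasible.

Applying $\log(z-u)$ and similarities, we see that the lengthwise crossings of any rectangle are feasible. By Harris' inequality, four such crossings form a cheap free circuit in any thin square frame, with probability bounded below. A neighborhood of a thin enough frame can be mapped conformally into $U$ so as to surround $H$.
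\end{proof}

\subsection{Exchanging a fence with a Brownian loop}\label{sub:exchange}

Fix $U$ and its soup $\Xi$. Let $e$ be an independent loop, whose law is the normalized restriction of $\mu$ to the loops in $U$ which separate $H$ from the outer boundary. Let $\Cl$ be the cluster of $e$ in $\Xi+e$. Let $D_e$ and $D_\Cl$ be the components of $\CC\setminus e$ and $\CC\setminus\ol\Cl$ which contain $H$. A fence $\partial O$ is \emph{inner} if $\ol O\subseteq D_e$. If $K\subseteq O$ is a continuum, we may replace $O$ by $O\cup\fil(K)$: the fence stays inner and can only shrink.

For dyadic $s$, an \emph{$s$-polygon} is a union of closed squares of the grid $s\Z^2$ which lies in $U\cup H$, and whose interior is connected and contains $H$. A square is \emph{adjacent} to a polygon if it is not in the polygon but shares a side with it. For a polygon $P$ and dyadic $\delta,\tau$, define the following events.
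\begin{itemize}
\item $A_\delta(P)$: there is a $\delta$-cheap inner fence $\partial O$ with $P\subseteq O$. We call it a \emph{witness}.
\item $A_{\delta,\tau}(P)$: there is a witness at distance at least $\tau$ from $\wt P$.
\item $E_{\delta,\tau}$: there is a $\delta$-cheap fence $\partial O$ with $\fil(e)\subseteq O$, at distance at least $\tau$ from the outer boundary of $U$.
\item $A'_{\delta,\tau}(P)=E_{\delta,\tau}\cap\{\Cl\cap P=\emptyset\}$.
\end{itemize}
We work along an arbitrary subsequence on which these countably many probabilities converge, and write
\[
\Lim=\limsup_{\tau\to0}\ \limsup_{\delta\to0}\ \limsup_{n\to\infty}.
\]
For the four events above, these are true limits by monotonicity. An event is \emph{negligible} if the $\Lim$ of its probability is $0$. In particular $A_{2\delta}(P)\setminus A_\delta(P)$ is negligible.

The outermost cheap inner fence is encoded, at resolution $s$, by the events
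\[
\Omega_P=A_\delta(P)\setminus\bigcup_{P'\supsetneq P}A_{2\delta}(P'),
\]
where $P$ and $P'$ are $s$-polygons. They have three properties.
\begin{enumerate}[(a)]
\item $\Omega_P$ does not depend on the loops of $\Xi$ contained in $P$, since all the fences involved avoid $P$.
\item Suppose that $\Omega_P$ holds and that $\partial O$ is a $\delta$-cheap inner fence. Then $O$ contains no square adjacent to $P$, and any $s$-polygon in $O$ lies in $P$. Indeed, the union of $O$ with the open set of a witness defines a $2\delta$-cheap inner fence. In particular, the events $\Omega_P$ are disjoint. By filling, $\Omega_P$ is empty unless $\inte P$ is simply connected.
\item $A_\delta(P)$ is the union of the $\Omega_{P'}$ over $P'\supseteq P$, up to a negligible event. To see this, take a maximal $P'\supseteq P$ for which $A_\delta(P')$ holds.
\end{enumerate}

We first check that the outermost cheap fence does not touch the clusters inside it.

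\begin{lemma}\label{lem:touch}
If $P^-$ and $P$ are polygons with $P^-\subseteq\inte P$, then $A_\delta(P)\setminus A_{\delta,\tau}(P^-)$ is negligible.
\end{lemma}

\begin{proof}
Fix $\eta>0$. By (c) we may work on $\Omega_{P'}$ for some $s$-polygon $P'\supseteq P$, where $s$ will be small.

\emph{Step 1. Loops contained in $P'$.} By (a), given $\Omega_{P'}$ these loops are part of a soup in the simply connected domain $\inte P'$. The hyperbolic diameter of $P^-$ in $\inte P'$ is at most its hyperbolic diameter in $\inte P$. By (S2), conformal invariance and Koebe's theorem, there is therefore $\tau>0$, independent of $P'$ and $s$, with the following property. With conditional probability at least $1-\eta$, all chains of such loops which start from $P^-$ stay at distance more than $\tau$ from $\partial P'$.

\emph{Step 2. Other loops.} Call $\ell\in\Xi$ \emph{bad} if $\diam\ell\ge\tau$ and $\ell$ meets $P'$ without being contained in it. If Step~1 succeeds and there is no bad loop, then the set $\wt{P^-}$ lies in $P'$ at distance at least $\tau$ from $\partial P'$, so $A_{\delta,\tau}(P^-)$ holds. We bound the expected number of bad loops by Mecke's formula.

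Suppose that $\Xi+\ell\in\Omega_{P'}$ and that $\ell$ is bad. Then $\Xi\in A_\delta(P')$. Off a negligible event, $\Xi\in\Omega_{P''}$ for some $P''\supseteq P'$. If $\ell\subseteq P''$, then $\Xi+\ell\in\Omega_{P''}$ by (a), so $P''=P'$, which is impossible. Hence $\ell$ meets $\partial P''$. The open set of a witness for $\Xi+\ell$ contains $\ell$, and we may assume that it contains $\fil(\ell)$. By (b), applied to $\Xi$, the set $\fil(\ell)$ contains no square adjacent to $P''$.

Since $P''$ does not depend on $\ell$, it remains to see that, uniformly in $P''$,
\[
\mu\big(\ell\subseteq U:\diam\ell\ge\tau,\ \ell\cap\partial P''\ne\emptyset,\ \fil(\ell)\text{ contains no square adjacent to }P''\big)\to0
\]
as $s\to0$. Up to a small error, we may restrict to durations $t$ in a compact subset of $(0,\infty)$. By re-rooting, at the cost of a factor $2$, we may assume that the loop first hits $\partial P''$ before time $t/2$, at a point $x$. Up to time $3t/4$, a Brownian bridge has bounded density with respect to Brownian motion. Brownian motion from $x$ surrounds $B(x,2s)$ within time $t/4$ with probability tending to $1$, and this ball contains an adjacent square. So for small $s$, the $\Lim$ of the probability of a bad loop, with $\tau$ fixed, is at most $\eta$.
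\end{proof}

For an $s$-polygon $P$, let $\Omega_P'$ be the event that $E_{\delta,\tau}$ holds and that $P$ is the largest $s$-polygon disjoint from $\Cl$. Like $\Omega_P$, it does not depend on the loops contained in $P$. Indeed, the first loop to meet $P$ in a chain starting from $e$ is not contained in $P$.

\begin{lemma}\label{lem:exchange}
For each $s$-polygon $P$ we have $\Lim|\p[\Omega_P]-\p[\Omega'_P]|=0$.
\end{lemma}

\begin{proof}
Let $V$ be the component of $U\setminus\wt P$ next to the outer boundary. It is an annular domain, and $\{\Cl\cap P=\emptyset\}=\{e\subseteq V\}$ a.s. Let $\iota$ be a conformal automorphism of $V$ which exchanges its boundary components. Given $\wt P$, the map $\iota$ preserves the law of the soup in $V$, by (S3). It also preserves the law of $e$ restricted to $\{e\subseteq V\}$.

A free set which separates $e$ from the inner boundary of $V$ is mapped by $\iota$ to a free set which separates $\iota(e)$ from the outer boundary, and conversely. The fences in $A_{\delta,\tau}(P)$ and $A'_{\delta,\tau}(P)$ can be taken in a compact subset of $V$ which depends only on $\wt P$, $e$ and $\tau$. On this set $\iota$ is Lipschitz. By Lemma~\ref{lem:cover}(i), for all $\tau,\eta>0$ there are therefore $C$ and $\tau'$ such that, for all $n$ and $\delta$,
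\[
\p[A_{\delta,\tau}(P)]\le\p[A'_{C\delta,\tau'}(P)]+\eta\quad\text{and}\quad\p[A'_{\delta,\tau}(P)]\le\p[A_{C\delta,\tau'}(P)]+\eta.
\]
So $\Lim\p[A_{\delta,\tau}(P)]=\Lim\p[A'_{\delta,\tau}(P)]$ for every polygon $P$. With Lemma~\ref{lem:touch}, this gives
\[
\Lim\p[A'_{\delta,\tau}(P)]\le\Lim\p[A_\delta(P)]\le\Lim\p[A'_{\delta,\tau}(P^-)]
\]
whenever $P^-\subseteq\inte P$. The outer terms differ by at most $\p[\Cl\cap P^-=\emptyset\ne\Cl\cap P]$. This tends to $0$ as $P^-$ increases to $\inte P$, by the last sentence of (S3). Hence $\Lim\p[A_\delta(P)]=\Lim\p[A'_{\delta,\tau}(P)]$.

Finally, $A'_{\delta,\tau}(P)$ is the disjoint union of the $\Omega'_{P'}$ over $P'\supseteq P$. The lemma follows from (b), (c) and downward induction on $P$.
\end{proof}

\subsection{Pivotal balls}\label{sub:pivotal}

Fix a polygon $P_0$. Consider the points $z\in r\Z^2$ within distance $r$ of $D_e\setminus\inte P_0$. We call such a point \emph{pivotal} if $A_\delta(P_0)$ holds and every witness meets $B(z,2r)$.

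\begin{lemma}\label{lem:pivotal}
The probability that more than $r^{-1+\alpha}$ points are pivotal is at most a quantity $\eta(r)$ which does not depend on $n$ or $\delta$ and tends to $0$ with $r$.
\end{lemma}

\begin{proof}
Condition on $e$, and let $r$ be so small that $B(z,\sqrt r)\subseteq U$ for all the points $z$ considered. Let $\ell\subseteq B(z,\sqrt r)$ be a loop with $\fil(\ell)\supseteq B(z,2r)$. If some witness $\partial O$ avoids $\ell$, then $z$ is not pivotal. Indeed, we can replace $O$ by $O\cup\fil(\ell)$ if $\ell\subseteq O$, and by $O\setminus\fil(\ell)$ otherwise.

Let $\Lambda_z$ be the set of loops $\ell\subseteq B(z,4r)$ with $\fil(\ell)\supseteq B(z,2r)$. Its mass $m\in(0,\infty)$ does not depend on $z$ or $r$. Let $N_z$ be the number of loops of $\Xi$ in $\Lambda_z$. Let $R_z$ be the indicator of the event in \eqref{eq:alpha}, centered at $z$. The families $(R_z)$ and $(N_z)$ depend on disjoint sets of loops, so they are independent.

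By the first paragraph, if $z$ is pivotal then $R_z=1$, and adding any loop of $\Lambda_z$ destroys the decreasing event $A=A_\delta(P_0)$. Mecke's formula gives
\[
m\,\p[z\text{ is pivotal}]\le\int_{\Lambda_z}\E\big[R_z(\one_A(\Xi)-\one_A(\Xi+\ell))\big]\,\mu(d\ell)=\E[\one_AR_z(m-N_z)].
\]
Each $N_z$ is independent of all but boundedly many of the others. Summing over $z$ and using the Cauchy--Schwarz inequality, we find that the expected number of pivotal points is at most
\[
C\Big(\sum_z\E R_z\Big)^{1/2}\le Cr^{-1+2\alpha}.
\]
Now apply Markov's inequality and average over $e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fence}]
Fix $r$ and $\delta_0$, and take $s\le r/2$ fine enough that $P_0$ is an $s$-polygon. For an $s$-polygon $P\supseteq P_0$, let $Z_P$ be the set of $z\in r\Z^2$ within distance $r$ of $\partial P$. Let $G_P$ be the event that there is a bounded open set $O\supseteq P_0$ such that
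\begin{itemize}
\item $\partial O$ is $\delta_0$-cheap and avoids the loops contained in $P$, and
\item $\ol O$ meets $B(z,2r)$ for at most $r^{-1+\alpha}$ of the points $z\in Z_P$.
\end{itemize}
This event depends only on the loops contained in $P$.

\emph{Step 1. $G_P$ is likely on $\Omega_P$.} Suppose that $\Omega_P$ holds and that $z\in Z_P$ is not pivotal. Then some witness $\partial O_z$ of $A_\delta(P_0)$ avoids $B(z,2r)$. This ball contains a square adjacent to $P$, so by (b) it is not contained in $O_z$. Hence it is disjoint from $\ol O_z$.

Let $O$ be the intersection of these sets $O_z$ and the open set of one further witness. Its boundary is free and $Cr^{-2}\delta$-cheap. So for small $\delta$, the event $G_P$ holds unless more than $r^{-1+\alpha}$ points are pivotal. By (a) and Lemma~\ref{lem:pivotal}, $\sum_{P\supseteq P_0}\p[\Omega_P]\p[G_P^c]\le\eta(r)$. Since $\Omega_P'$ is also independent of $G_P$, Lemma~\ref{lem:exchange} gives
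\begin{equation}\label{eq:transfer}
\Lim\sum_{P\supseteq P_0}\p[\Omega'_P\cap G_P^c]\le\eta(r).
\end{equation}

\emph{Step 2. From $G_P$ to a fence.} Suppose that $\Cl\cap P_0=\emptyset$. Given $\Cl$, the loops in $D_\Cl$ are part of a soup in this simply connected domain. Map it to $\D$ and apply Lemma~\ref{lem:approx} along the unit circle. We obtain a connected open set $O'\supseteq P_0$ with $\ol{O'}\subseteq D_\Cl$, whose boundary is free and within distance $r/4$ of $\partial D_\Cl$. It does not depend on $n$, $\delta$, $\tau$ or $s$. Off an event whose probability tends to $0$ with $s$, the largest $s$-polygon $P$ disjoint from $\Cl$ contains $\ol{O'}$.

Suppose that it does, and that $G_P$ holds with the set $O$. Then
\[
\partial(O\cap O')\subseteq(\partial O\cap\ol{O'})\cup(\partial O'\cap\ol O).
\]
The first set on the right is $\delta_0$-cheap. It is free, because the loops which meet $\ol{O'}$ lie in $O'\subseteq P$. The second set is free and within distance $r/4$ of $\partial P$, so it is covered by at most $r^{-1+\alpha}$ of the balls $B(z,2r)$. Thus $\partial(O\cap O')$ is a fence in $D_\Cl$ which realizes $F(r,\delta_0)$.

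Let $F'$ be the event that $\Cl\cap P_0=\emptyset$ and that no fence in $D_\Cl$ realizes $F(r,\delta_0)$. Letting $s\to0$ in \eqref{eq:transfer}, we get $\Lim\p[E_{\delta,\tau}\cap F']\le\eta(r)$. By monotonicity, this bound also holds with $\tau$ fixed.

\emph{Step 3. Removing the weight.} The event $F'$ is determined by $\Cl$ and the loops in $D_\Cl$. Given these, the loops outside $\fil(\ol\Cl)$ form a soup in an annular domain. Let $w_{n,\delta,\tau}$ be the conditional probability that this soup has a $\delta$-cheap fence at distance at least $\tau$ from the outer boundary. Such a fence realizes $E_{\delta,\tau}$. By Lemma~\ref{lem:rsw}, $w_\tau=\inf_\delta\liminf_nw_{n,\delta,\tau}$ increases to an a.s.\ positive limit as $\tau\to0$. For $\theta>0$,
\[
\p[F']\le\p[w_{n,\delta,\tau}<\theta]+\theta^{-1}\p[E_{\delta,\tau}\cap F'].
\]
By Fatou's lemma,
\[
\limsup_n\p[F(r,\delta_0)^c]\le\p[\Cl\cap P_0\ne\emptyset]+\p[w_\tau\le\theta]+\eta(r)/\theta.
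\]
The right side does not depend on $\delta_0$ or on the subsequence chosen in Section~\ref{sub:exchange}. We make it small by taking $P_0$ close to $H$, then $\tau$ and $\theta$ small, and then $r$ small.
\end{proof}

\subsection{Completion of the proof}\label{sub:contradiction}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $\epsilon=\epsilon_n$, $\Fa=\Fa_{\epsilon_n}$ and $X=X_{\epsilon_n}(\D)$. Choose $\xi_n$ with $\E_{\xi_n}X\ge\Fa/2$. We will show that, along a subsequence, $X/\Fa\to0$ in probability under $\p_{\xi_n}$. This contradicts the choice of $\xi_n$, because $X/\Fa$ is bounded in $L^3$ by Proposition~\ref{prop:moments}.

Let $X^*(r)$ be the maximum in \eqref{eq:max} for $K=\frac32\D$. Note that adding $\partial\D$ or a segment to a set $T$ costs $O(\epsilon)$, which is $o(\Fa)$ by \eqref{eq:small}. We may assume that the number of pairs in $\xi_n$ either tends to infinity or is constant.

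\emph{Case 1: the number of pairs tends to infinity.} Fix a small $r$. By Lemma~\ref{lem:markov}(ii), each passage has a chance bounded below of closing a loop in $B(z,r)$ around $B(z,r/4)$, for any given $z\in\frac32\D$. So with probability tending to $1$, every route which meets $\D$ lies in one of the balls defining $X^*(r)$. Then $X\le2X^*(r)+C\epsilon$, and we conclude by \eqref{eq:max}.

\emph{Case 2: the number of pairs is constant.} By Lemma~\ref{lem:markov}(ii), we may assume that $\xi_n=\xi$ is fixed. We condition on the union $W$ of the passages, and let $\Upsilon$ be the carpet of the soup in $4\D$. Fix a small $r_1$, and let $S$ be the set of points of $\frac32\D$ which lie on a vacant path of diameter at least $r_1$.

\emph{Step 1. Finite nets.} We claim that for each $\rho\le1/10$ there is a.s.\ a finite set $Z_\rho\subseteq\Upsilon^\circ\setminus W$ such that each point of $S$ is joined to $Z_\rho$ by a vacant path of diameter less than $\rho$.

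The union of $\partial(4\D)$, $W$ and the disks which meet $W$ is a locally connected continuum. Hence its bounded complementary components have diameters tending to $0$ and locally connected boundaries \cite[Chapter~VI]{Why42}. In particular their Riemann maps are uniformly continuous. A path in $\Upsilon^\circ\setminus W$ stays in one component. By Lemma~\ref{lem:approx}, each point of $S$ is therefore joined by an arbitrarily short vacant path to a point of $\Upsilon^\circ$ in one of the finitely many components of diameter at least $r_1/2$. Each component carries a $\CLE_\kappa$, by (S3). Mapping it to $\D$ and using Lemma~\ref{lem:approx} and compactness gives the claim.

\emph{Step 2. Reduction to pairs of points.} Let $k=|Z_{1/10}|$. Consider the pairs $x,y\in S$ which are joined by a vacant path of diameter at most $1/4$ that meets $\ol\D$. Let $\Delta$ be the supremum, over these pairs, of the infimum of $\Ne_\epsilon$ over vacant paths from $x$ to $y$. We claim that
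\begin{equation}\label{eq:pairs}
X\le2X^*(2r_1)+C\epsilon+k(\Delta+C\epsilon).
\end{equation}
A route of diameter at most $r_1$ is handled by a single ball, as in Case~1. Let $\omega$ be any other route. For $z\in Z_{1/10}$, let $S_z$ be the set of points joined to $z$ by a vacant path of diameter less than $1/10$. These sets cover $\omega\cap\ol\D$, and those which meet $\ol\D$ have open preimages under $\omega$.

Follow $\omega$ until it is in $\ol\D$, at a point of some $S_z$. Jump to the supremum of the times at which $\omega$ is in $S_z$, and repeat. No $z$ is used twice, so there are at most $k$ jumps. Each jump is between a pair as above. Replacing the jumps by nearly optimal vacant paths, and joining these to $\partial\D$ by segments, proves \eqref{eq:pairs}.

\emph{Step 3. An annular domain along each pair.} Fix $\rho\le1/20$. Let $x',y'\in Z_\rho$ be distinct and joined by a vacant path in $\frac43\D$. By Lemma~\ref{lem:approx}, they are joined by a simple arc $\gamma\subseteq(\Upsilon^\circ\setminus W)\cap\frac43\D$. Choose $t>0$ so that every point of $\Upsilon$ within distance $t$ of $x'$ is joined to $x'$ by a path in $\Upsilon\setminus W$ of diameter less than $\rho/2$, and likewise for $y'$.

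Take a polygonal Jordan domain $O\supseteq\gamma$, with $\ol O\subseteq\frac43\D\setminus W$, so thin that $\partial O$ passes within distance $t$ of $x'$ and $y'$. The union of $\CC\setminus O$ and the disks which meet it is closed and disjoint from $\gamma$. Next take a polygonal arc $\gamma'$ very close to $\gamma$. Since $\gamma$ meets no disk, the disks which meet $\gamma'$ are then as small as we like. So we can arrange that $\gamma'$ passes within distance $t$ of $x'$ and $y'$, that no disk contains $\gamma'$, and that the sets $\wt{\gamma'}$ and $\wt{\CC\setminus O}$ of (S3) are disjoint. Between these two sets lies an annular domain.

We take $O$ and $\gamma'$ with rational vertices. For each deterministic choice of $(O,\gamma')$, given the annular domain, the loops in it form a soup by (S3). There are finitely many pairs $x',y'$, and our choices do not depend on $n$. So off an event of arbitrarily small probability, all choices lie in a deterministic finite set. By Proposition~\ref{prop:fence} and Fatou's lemma, for small $r$, any $\delta>0$ and large $n$, the event $F(r,\delta)$ holds in all these domains with probability close to $1$.

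\emph{Step 4. Using the fences.} A fence in the domain of Step~3 contains a continuum $G$ which separates $\gamma'$ from $\partial O$, by unicoherence of the sphere. This continuum passes within distance $t$ of $x'$ and $y'$. It lies in $\Upsilon$ by Lemma~\ref{lem:stay}, since no disk contains $\gamma'$.

Let $x,y$ be a pair from Step~2, and let $x',y'\in Z_\rho$ be their net points. By Lemma~\ref{lem:approx}, there is a vacant path from $x$ to $y$ which lies within distance $\epsilon$ of $G$, apart from two sets of diameter at most $2\rho$. (If $x'=y'$, these two sets suffice.) Reroute it by Lemma~\ref{lem:reroute} in two balls of radius $4\rho$, and in balls of radius $12r$ around the at most $r^{-1+\alpha}$ exceptional balls of the fence. This gives
\[
\Delta\le C\delta\Fa+4X^*(4\rho)+2r^{-1+\alpha}X^*(12r).
\]
Insert this in \eqref{eq:pairs} and use \eqref{eq:max} with $b=\alpha/2$. Choose $r_1$ small, which fixes $k$, and then $\rho$, $r$ and $\delta$ small in this order. We obtain $X/\Fa\to0$ in probability.
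\end{proof}

\section{Tightness up to the boundary and geodesics}\label{sec:end}

We now return to the setting of Theorem~\ref{thm:main}. Let $\beta>0$ be the exponent of Proposition~\ref{prop:pinch}.

\begin{proposition}\label{prop:global}
For each $\eta>0$ there are $L,t>0$ such that, for each $\epsilon\in(0,1]$, the following hold with probability at least $1-\eta$.
\begin{enumerate}[(i)]
\item If a path in $\Upsilon$ has diameter at most $\rho\le t$, then its endpoints are joined by a path $\omega$ in $\Upsilon$ with $\diam\omega\le L\rho$ and $\Ne_\epsilon(\omega)\le L\Fa_\epsilon(\rho\vee\epsilon)^{1/2}$.
\item Every path $\omega$ in $\Upsilon$ with $\diam\omega\ge\eta$ has $\Ne_\epsilon(\omega)\ge\Fa_\epsilon/L$.
\item Any $z,w\in\Upsilon$ with $|z-w|\le t$ are joined by a path in $\Upsilon$ of diameter at most $L|z-w|^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a random carpet is \emph{controlled} on a random compact set $K$ if the statement holds when we restrict (i) to paths which meet $K$, (ii) to paths in $K$, and (iii) to $z\in K$. By Lemma~\ref{lem:cover}(i), this property is preserved by a conformal map defined near $K$. The map may be random, provided it does not depend on $\epsilon$. By Propositions~\ref{prop:upper}, \ref{prop:lower} and \ref{prop:pinch}, the carpet of a $\CLE_\kappa$ in any random simply connected domain is therefore controlled on compact subsets of the domain.

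Take a whole-plane nested $\CLE_\kappa$. Let $\gamma_0,\gamma_1,\gamma_2$ be the three outermost of its loops which surround $0$ and lie in $\D$, in order. Let $\Upsilon'$ be the carpet inside $\gamma_1$. It is controlled on compact subsets of $\Upsilon'\setminus\gamma_1$.

Now apply $z\mapsto1/z$. The image of $\Upsilon'$ is the carpet inside the image of $\gamma_2$. This image is the $j$th loop around $0$ in $B(0,R)$ for some random integers $j$ and $R$. By (S4), for each fixed $(j,R)$ the carpet inside that loop is the carpet of a $\CLE_\kappa$. So $\Upsilon'$ is also controlled on compact subsets of $\Upsilon'\setminus\gamma_2$.

Let $K_i$ be the set of points of $\Upsilon'$ at distance at least $\dist(\gamma_1,\gamma_2)/3$ from $\gamma_i$. Every small enough subset of $\Upsilon'$ lies in $K_1$ or in $K_2$. Hence $\Upsilon'$ is controlled on all of $\Upsilon'$. Finally, the normalized conformal map from the inside of $\gamma_0$ onto $\D$ is defined near $\Upsilon'$, and sends $\Upsilon'$ to a set with the law of $\Upsilon$.
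\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx}, $\Upsilon$ is uniformly locally path-connected, and its modulus of local connectedness does not depend on $\epsilon$.

\emph{Step 1. The normalizations are comparable.} As $\Upsilon$ is bounded and connected, chaining Proposition~\ref{prop:global}(i) shows that $\Fa_\epsilon^{-1}\sup_{\Upsilon^2}\Fd_\epsilon$ is tight. So $\Fm_\epsilon\le C\Fa_\epsilon$. Applying (ii) to two points of $\partial D$ at maximal distance gives $\Fm_\epsilon\ge c\Fa_\epsilon$. Put $f_\epsilon=\Fm_\epsilon^{-1}\Fd_\epsilon(\cdot,\cdot;\Gamma)$.

\emph{Step 2. Tightness.} Suppose that $z,z'$ are joined by a path in $\Upsilon$ of diameter $\rho\le t$. If $\rho\le\epsilon$, appending it to a path which ends at $z$ adds at most $\pi(\epsilon+\rho)^2-\pi\epsilon^2\le C\rho\Fa_\epsilon$ to $\Ne_\epsilon$. If $\rho>\epsilon$, we use (i) and the triangle inequality. In both cases, on the event of Proposition~\ref{prop:global},
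\[
|f_\epsilon(z,w)-f_\epsilon(z',w)|\le C(1+L)\rho^{1/2}\quad\text{for all }w\in\Upsilon.
\]
So with probability close to $1$, the function $f_\epsilon$ has a deterministic bound and a deterministic modulus of continuity. This proves tightness.

\emph{Step 3. Limits are H\"older continuous metrics.} Let $f$ be a limit along a sequence $\epsilon\to0$. Its domain is the square of a set with the law of $\Upsilon$. By Skorokhod's theorem, along a further subsequence, we may assume that the convergence is a.s., jointly with that of the tight constants in the bounds above. Then $f$ is symmetric and satisfies the triangle inequality. By (i) and (iii), $f(z,w)\le L'|z-w|^{\beta/2}$ for an a.s.\ finite $L'$. By (ii), $f(z,w)>0$ whenever $z\ne w$.

\emph{Step 4. Limits are geodesic.} The space $(\Upsilon,f)$ is compact, so it suffices to find midpoints. Let $\omega\colon[0,1]\to\Upsilon$ be a nearly optimal path between $z$ and $w$, where $|z-w|\ge2\epsilon$, and let $N=\Ne_\epsilon(\omega)$. Choose $s$ with $\Ne_\epsilon(\omega[0,s])=N/2$. Let $s'$ be the last time at which $\omega$ is within distance $2\epsilon$ of $\omega[0,s]$. Either $s'=1$, or the $\epsilon$-neighborhoods of $\omega[0,s]$ and $\omega[s',1]$ are disjoint. In both cases $\Ne_\epsilon(\omega[s',1])\le N/2$.

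So there are $u,v\in\Upsilon$ with $|u-v|\le2\epsilon$, $\Fd_\epsilon(z,u;\Gamma)\le N/2$ and $\Fd_\epsilon(v,w;\Gamma)\le N/2$. Letting $\epsilon\to0$ and using Step~2, we obtain a midpoint for $f$ between any two distinct points.
\end{proof}

\appendix

\section{Pinch points}\label{app:pinch}

This appendix concerns only the Euclidean geometry of the carpet. We say that a loop is \emph{pinched at $(z,\delta,R)$} if it makes four crossings of the annulus $B(z,R)\setminus B(z,\delta)$. Gao, Nolin and Qian \cite[Theorem~1.1]{GNQ25} proved the following for the $\CLE_\kappa$ in $\D$. For fixed $R<1$, the probability that some loop is pinched at $(0,\delta,R)$ is $O(\delta^{\xi_4})$, where
\[
\xi_4=\frac{(12-\kappa)(\kappa+4)}{8\kappa}.
\]
For $\kappa<4$ we have $\xi_4>2$. We need to let $R$ shrink with $\delta$, and M\"obius invariance allows this.

\begin{proposition}\label{prop:pinch}
For $\kappa\in(8/3,4)$ there is $\beta>0$ with the following property. Let $\Upsilon$ be the carpet of a $\CLE_\kappa$ in $\D$, and let $K\subseteq\D$ be compact. A.s., any sufficiently close points $z\in\Upsilon\cap K$ and $w\in\Upsilon$ are joined by a path in $\Upsilon$ of diameter at most $|z-w|^\beta$.
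\end{proposition}

\begin{proof}
Fix $\zeta\in(2,\xi_4)$. Let $\nu$ be the intensity measure of the loops of the whole-plane nested $\CLE_\kappa$. It is M\"obius invariant by (S4).

\emph{Step 1. Bounded loops.} We claim that for each $C_0\ge1$ and all $\delta\le1/2$,
\begin{equation}\label{eq:bounded}
\nu(\gamma\subseteq B(0,C_0):\gamma\text{ is pinched at }(0,\delta,1))\le C\delta^\zeta.
\end{equation}
Apply (S4) after an inversion about the first rational point which $\gamma$ surrounds. We find that, given $\gamma$, its parent (the smallest loop surrounding it) is the loop around $\infty$ of a $\CLE_\kappa$ in the exterior of $\gamma$. The loop around $0$ of a $\CLE_\kappa$ in $\D$ lies in any given neighborhood of $0$ with positive probability \cite[Section~3.1]{KW16}. Since $\diam\gamma\ge1/2$, Koebe's theorem gives $c,C_1>0$ such that, with conditional probability at least $c$, the parent surrounds $B(0,2C_0)$ and lies in $B(0,C_1)$.

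It therefore suffices to count the pinched children of such parents. The expected number of such parents is finite. Given one of them, its children form a $\CLE_\kappa$, and its uniformizing map has bounded distortion on $B(0,C_0)$. The number of loops of a $\CLE_\kappa$ in $\D$ which cross a fixed annulus has all moments \cite[Section~9]{SW12}. So \eqref{eq:bounded} follows from the estimate of \cite{GNQ25} and H\"older's inequality.

\emph{Step 2. Loops which miss a ball.} Fix $\varrho\in(0,1)$, and let $R\le|y-z|\le2R$. The map $x\mapsto R/(x-y)-R/(z-y)$, followed by a dilation, turns \eqref{eq:bounded} into
\begin{equation}\label{eq:missing}
\nu(\gamma:\gamma\cap B(y,\varrho R)=\emptyset,\ \gamma\text{ is pinched at }(z,3\delta,R))\le C(\varrho)(\delta/R)^\zeta
\end{equation}
for all small enough $\delta/R$.

\emph{Step 3. Such a ball exists at some scale.} By conformal invariance, and after decreasing $\beta$, it suffices to prove the proposition for the $\CLE_\kappa$ inside the loop $\gamma_0$ of Section~\ref{sec:end}. We generate this $\CLE_\kappa$ by a soup. Choose $b>0$ with $(1-b)\zeta>2$.

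Call a dyadic $R$ \emph{good for $z$} if some soup loop in $B(z,2R)\setminus B(z,R)$ has a ball $B(y,\varrho R)$ in its filling, with $y\in\varrho R\Z^2$ and $R\le|y-z|\le2R$. No loop of the $\CLE_\kappa$ enters such a ball. Different scales are good independently, each with probability tending to $1$ as $\varrho\to0$. So we can fix $\varrho$ such that, for small $\delta$, some $R\in[\delta^b,\delta^{b/2}]$ is good for $z$ with probability at least $1-\delta^3$.

Combine this with \eqref{eq:missing}, and sum over $y$, $R$, $z\in\delta\Z^2$ and dyadic $\delta$. By the Borel--Cantelli lemma, a.s.\ the following holds on each compact subset of the domain, for all small dyadic $\delta$. No loop of the $\CLE_\kappa$ is pinched at $(z,3\delta,\delta^{b/2})$ for any $z\in\delta\Z^2$.

\emph{Step 4. Construction of the path.} Let $z,w\in\Upsilon$ satisfy $\delta/2<|z-w|\le\delta$, and choose $z'\in\delta\Z^2$ with $[z,w]\subseteq B(z',2\delta)$. Each component of $[z,w]\setminus\Upsilon$ has both endpoints on one loop. By Step~3, one of the two arcs of this loop between them stays in $\ol{B(z',\delta^{b/2})}$. Replacing each component by such an arc, and taking the closure, gives a continuum in $\Upsilon$ which contains $z$ and $w$ and has diameter at most $2\delta^{b/2}$. Lemma~\ref{lem:approx} turns it into a path.
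\end{proof}

\begin{thebibliography}{DDDF20}

\bibitem[AKN87]{AKN87} M.~Aizenman, H.~Kesten and C.~M.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987).

\bibitem[AMY25]{AMY25} V.~Ambrosio, J.~Miller and Y.~Yuan. Tightness of approximations to metrics on non-simple conformal loop ensemble gaskets. arXiv:2507.15589.

\bibitem[BCL16]{BCL16} T.~van de Brug, F.~Camia and M.~Lis. Random walk loop soups and conformal loop ensembles. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem[CG25]{CG25} G.~Cai and Y.~Gao. Uniqueness of generalized conformal restriction measures and Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$. arXiv:2502.05890.

\bibitem[CCFS86]{CCFS86} J.~T.~Chayes, L.~Chayes, D.~S.~Fisher and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. \emph{Phys. Rev. Lett.} 57 (1986).

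\bibitem[DDDF20]{DDDF20} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020).

\bibitem[GNQ25]{GNQ25} Y.~Gao, P.~Nolin and W.~Qian. Up-to-constants estimates on four-arm events for simple conformal loop ensemble. arXiv:2504.06202.

\bibitem[KW16]{KW16} A.~Kemppainen and W.~Werner. The nested simple conformal loop ensembles in the Riemann sphere. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[LP18]{LP18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.

\bibitem[LW00]{LW00} G.~F.~Lawler and W.~Werner. Universality for conformally invariant intersection exponents. \emph{J. Eur. Math. Soc.} 2 (2000).

\bibitem[LW04]{LW04} G.~F.~Lawler and W.~Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004).

\bibitem[Mil21]{Mil21} J.~Miller. Tightness of approximations to the chemical distance metric for simple conformal loop ensembles. arXiv:2112.08335.

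\bibitem[MT25]{MT25} J.~Miller and Y.~Tian. Existence and uniqueness of the conformally covariant geodesic metric on simple conformal loop ensemble carpets. arXiv:2511.16208.

\bibitem[OS07]{OS07} R.~O'Donnell and R.~A.~Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.} 37 (2007).

\bibitem[Ros70]{Ros70} H.~P.~Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970).

\bibitem[She09]{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147 (2009).

\bibitem[SW12]{SW12} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176 (2012).

\bibitem[Wer16]{Wer16} W.~Werner. On the spatial Markov property of soups of unoriented and oriented loops. In \emph{S\'eminaire de Probabilit\'es XLVIII}. Springer, 2016.

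\bibitem[Why42]{Why42} G.~T.~Whyburn. \emph{Analytic topology}. American Mathematical Society, 1942.

\bibitem[Why58]{Why58} G.~T.~Whyburn. Topological characterization of the Sierpi\'nski curve. \emph{Fund. Math.} 45 (1958).

\end{thebibliography}

\end{document}
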